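\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\add}{add}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Fl}{F_\lambda}
\newcommand{\Fu}{F_\bullet}
\newcommand{\KA}{\overrightarrow{\mathcal K}_A}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{On Galois coverings and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a basic connected finite dimensional algebra over an algebraically closed field. Le Meur proved that the connected Galois coverings of $\End_A(T)$ are constant when the tilting module $T$ ranges over a component of the Hasse diagram of $A$. We replace this diagram by Bridgeland's stability manifold, and tilting modules by tilting complexes. The coverings with group $G$ are constant on each whole component of that manifold if $G$ is locally embeddable into amenable groups, for instance residually finite or solvable. For arbitrary $G$ they are constant along paths without dense phases, a case which contains Le Meur's theorem. Using homology $3$-spheres, we show that the coverings can change between components, and we obtain incidence algebras with arbitrarily many components modulo autoequivalences.
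\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $A$ is a basic connected finite dimensional $k$-algebra. For a group $G$, let $\Gal_A(G)$ be the set of Galois coverings $\C\to A$ with group $G$ and with $\C$ connected and locally bounded. Two coverings are identified if they are isomorphic over an automorphism of $A$ which fixes the objects. Following \cite{LM1}, two algebras \emph{have the same connected Galois coverings with group $G$} if these sets are in bijection. We consider the following problem:
\begin{center}
\textit{for which tilting complexes $T,T'$ do $\End(T)$ and $\End(T')$ have the same coverings?}\quad $(P)$
\end{center}
Le Meur \cite[Theorem 1]{LM1} showed that they do when $T$ and $T'$ are tilting modules in one component of the Hasse diagram $\KA$. His proof exchanges one summand at a time. The same method was later applied to tilting complexes over piecewise hereditary algebras \cite{LM2} and to mutations of support $\tau$-tilting pairs \cite{PPW}. Other results restrict the group instead. Rigid modules lift to coverings with finitely generated free group \cite{PPW}, and the largest rank of a fundamental group is a derived invariant \cite{BR}.

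Our approach to $(P)$ is to deform $T$ into $T'$ continuously. Let $\Stab(A)$ be the manifold of locally finite stability conditions on $D^b(\mathrm{mod}\,A)$ (see \cite{Br1}). A basic tilting complex $T$ determines a point $\sigma_T$ of $\Stab(A)$: its heart is the module category defined by $T$, and all simple objects have central charge $\sqrt{-1}$. We say that a stability condition has \emph{dense phases} if the phases of its semistable objects are dense in $\mathbb R$.

A group $G$ is \emph{locally embeddable into amenable groups} (LEA) if every finite subset $K\subseteq G$ has an injection $\iota$ into an amenable group such that $\iota(gh)=\iota(g)\iota(h)$ whenever $g,h,gh\in K$. Residually amenable groups are LEA. In particular, so are residually finite groups, linear groups and solvable groups. Our main result is the following.

\begin{Thm}\label{main}
Let $T$ and $T'$ be basic tilting complexes over $A$ and let $G$ be a group. Assume one of the following:
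\begin{enumerate}
\item[(a)] $\sigma_T$ and $\sigma_{T'}$ lie in the same connected component of $\Stab(A)$, and $G$ is LEA;
\item[(b)] $\sigma_T$ and $\sigma_{T'}$ are joined by a path no point of which has dense phases.
\end{enumerate}
Then $\End(T)$ and $\End(T')$ have the same connected Galois coverings with group $G$.
\end{Thm}

Every arrow of $\KA$ gives a path as in (b), and so does every two-term step between silting complexes (Lemma~\ref{path}). Thus Theorem~\ref{main} contains \cite[Theorem 1]{LM1}. Its hypothesis is strictly weaker: over the Kronecker algebra, (b) holds for a preprojective and a preinjective tilting module, although these lie in different components of $\KA$. The principal case is (a). There the path may cross regions with dense phases, and then it provides no sequence of intermediate algebras to compare.

\begin{Cor}\label{cor1}
\begin{enumerate}
\item If $\Stab(A)$ is connected, then all basic algebras derived equivalent to $A$ have the same connected Galois coverings with group $G$, for every LEA group $G$.
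\item Assume that $\sigma_T$ and $\sigma_{T'}$ lie in the same component and that $\End(T)$ and $\End(T')$ are incidence algebras of posets. Then the fundamental groups of these posets have isomorphic largest residually finite quotients.
\end{enumerate}
\end{Cor}

Derived equivalent posets have the same Betti numbers \cite{La}. The next theorem shows that their fundamental groups can differ, so the condition on components cannot be dropped.

\begin{Thm}\label{posets}
Let $\pi$ be a finitely presented group. Let $\Pi_1,\dots,\Pi_m$ be finitely generated subgroups with no nonzero homomorphism to $(k,+)$. There are finite connected posets $X_0,\dots,X_m$ such that:
\begin{enumerate}
\item $\pi_1(X_j)$ is the quotient of $\pi$ by the normal closure of $\Pi_1,\dots,\Pi_j$;
\item for $j\geqslant1$, there is a tilting $kX_j$-module $T$ of projective dimension at most $2$ with $\End(T)^{op}\simeq kX_{j-1}$.
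\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor2}
\begin{enumerate}
\item Let $G$ be a finite group whose order is divisible by a prime other than $\operatorname{char}k$. There is a tilting module $T$ over an incidence algebra $A$ such that $\Gal_A(G)$ is empty and $\Gal_{\End(T)}(G)$ is not.
\item For every $m$ there is an incidence algebra $A$ such that $\Stab(A)$ has more than $m$ components modulo $k$-linear autoequivalences.
\end{enumerate}
\end{Cor}

Several of our tools have precedents. The passage from a liftable tilting object to a covering of its endomorphism algebra comes from \cite{As,LM1}. For finite groups, the transfer of stability conditions along a covering is studied in \cite{MMS,DHL}. For an infinite group the pull-up of a module is infinite dimensional and has no central charge. We get around this by averaging over F\o lner sets, as is done for $L^2$-Betti numbers in \cite{DM}. Dugas \cite{Du} used automorphisms and spherical twists to separate mutation classes, and Lemma~\ref{aut} and Section~\ref{s6} follow that idea. Disconnected stability manifolds were found by Nordskova \cite{No} and by Ouchi and Yoshida \cite{OY}.

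Section~\ref{s1} fixes the notation. Section~\ref{s2} reduces Theorem~\ref{main} to a lifting property. Section~\ref{s3} introduces F\o lner truncations, and Section~\ref{s4} proves the lifting property. Theorem~\ref{main} and Corollary~\ref{cor1} are proved in Section~\ref{s5}, and Theorem~\ref{posets} and Corollary~\ref{cor2} in Section~\ref{s6}.

\section{Definitions and preliminary lemmata}\label{s1}

Modules are left modules, $\D=D^b(\mathrm{mod}\,A)$, and morphisms between complexes are taken in derived categories. We fix a complete set $(e_x)$ of primitive orthogonal idempotents. In Sections~\ref{s1} to~\ref{s4}, the connectedness of $A$ is used only in Proposition~\ref{transfer}.

\medskip\noindent\textbf{Coverings and gradings} (see \cite{BG,CM}). By a $G$-grading of $A$ we mean an algebra grading $A=\bigoplus_gA_g$ with $e_x\in A_1$ and $e_xA_ge_x\subseteq\operatorname{rad}A$ for $g\neq1$. It defines a locally bounded Galois covering $F\colon\C\to A$ with objects $(x,h)$, the morphisms from $(x,h)$ to $(y,gh)$ being $e_yA_ge_x$. Every locally bounded Galois covering arises in this way. Two connected coverings are equivalent if and only if their gradings are related by the following operations:
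\begin{enumerate}
\item[(E1)] giving $e_yA_ge_x$ the degree $h_ygh_x^{-1}$, for a family $(h_x)$ in $G$;
\item[(E2)] applying an automorphism of $G$;
\item[(E3)] applying an automorphism of $A$ which fixes every $e_x$.
\end{enumerate}
An algebra and its opposite have the same coverings. If $X$ is a finite connected poset, a grading of $kX$ is a $1$-cocycle on the order complex $|X|$, and (E3) has no effect. So $\Gal_{kX}(G)$ is the set of normal subgroups of $\pi_1(X)=\pi_1(|X|)$ with quotient isomorphic to $G$.

\medskip\noindent\textbf{Push-down and pull-up.} The $\C$-modules are the graded $A$-modules. We put $\Dt=D^b(\mathrm{mod}\,\C)$, a Krull--Schmidt category. The shift $M\sh t$ is defined by $M\sh t_{ht}=M_h$. The push-down functor $\Fl$ forgets the grading. For a $kG$-module $V$ and an $A$-module $X$, let $a\in A_g$ act on $X\otimes V$ as $a\otimes g$. The pull-up is $\Fu X=X\otimes kG$, with $X\otimes h$ in degree $h$. Right multiplication by $t$ identifies $(\Fu X)\sh t$ with $\Fu X$. For $X\in\D$ and $M,N\in\Dt$ there are natural isomorphisms
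\begin{gather*}
\Hom(\Fl M,X)\simeq\Hom(M,\Fu X),\qquad \Hom(X,\Fl M)\simeq\Hom(\Fu X,M),\\
\Fu\Fl M\simeq\bigoplus_tM\sh t,\qquad \Hom(\Fl M,\Fl N)\simeq\bigoplus_t\Hom(M\sh t,N).
\end{gather*}
The last one makes $\End(\Fl M)^{op}$ a graded algebra.

An object of $\D$ is \emph{of the first kind} if each indecomposable summand has a \emph{lift}, that is, is isomorphic to some $\Fl M$. The radical of $A$ is graded, so $\Fl$ preserves minimal projective resolutions. Hence a lift of a perfect complex is perfect, and can be realised as a grading on its minimal complex of projectives.

\begin{lem}\label{local}
Fix a finite interval of cohomological degrees. There are a constant $C$ and a finite set $J\subseteq G$ with the following property. Let $M,N$ be complexes of graded modules concentrated in that interval, with all $M_h$ and $N_h$ finite dimensional. If $M$ or $N$ is finite dimensional, then
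\[\dim\Hom(M,N)\leqslant C\sum_{h\in G}\ \sum_{h'\in Jh}\dim M_h\cdot\dim N_{h'}.\]
\end{lem}
\begin{proof}
If $M$ is finite dimensional, long exact sequences reduce us to the case of a simple module, in degree $h$ say. Up to shift there are finitely many cases. Only finitely many terms of a minimal projective resolution of $M$ matter. Each is a finite sum of modules $Ae_x\sh{h'}$ with $h'\in Jh$, for a suitable $J$, and the morphisms from $Ae_x\sh{h'}$ to the terms of $N$ form the space $e_xN_{h'}$. If $N$ is finite dimensional, use injective resolutions.
\end{proof}

\begin{lem}\label{ind}
Let $M\in\Dt$ be indecomposable.
\begin{enumerate}
\item If $M\sh t\not\simeq M$ for all $t\neq1$, then $\Fl M$ is indecomposable.
\item If $X$ is a nonzero summand of $\Fl M$, then $M$ is a summand of $\Fu X$.
\item If $M'$ is indecomposable and $\Fl M'\simeq\Fl M$, then $M'$ is a shift of $M$.
\end{enumerate}
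\end{lem}
\begin{proof}
The non-invertible homogeneous elements span an ideal $I$ of the finite dimensional algebra $\End(\Fl M)$. Each of them is nilpotent: either its degree has infinite order, or one of its powers lies in $\operatorname{rad}\End(M)$. By Wedderburn's theorem on algebras spanned by nilpotent elements, $I$ is nilpotent.

In 1, the ideal $I$ has codimension one. In 2, the idempotent defining $X$ is not in $I$, so one of its homogeneous components is invertible. These components are those of a composite $M\to\Fu X\to\Fu\Fl M=\bigoplus_tM\sh t$. In 3, the identity of $M$ is a finite sum of morphisms factoring through shifts of $M'$, and $\End(M)$ is local.
\end{proof}

\noindent\textbf{Silting complexes.} A perfect complex $M$ is \emph{silting} if it generates the perfect complexes as a thick subcategory and $\Hom(M,M[m])=0$ for $m>0$. It is \emph{tilting} if the vanishing holds for all $m\ne0$. Put
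\[\Hh_M=\{X\in\D\mid\Hom(M,X[m])=0\text{ for }m\ne0\}.\]
By \cite{KY}, $M\mapsto\Hh_M$ is a bijection from basic silting complexes to finite length hearts of bounded t-structures on $\D$, and it respects the natural partial orders. We say that $N$ is \emph{two-term over $M$} if it is the cone of a morphism in $\add M$. For silting $N$, this holds if and only if $\Hh_N$ is the tilt of $\Hh_M$ at a torsion pair $(\mathcal T,\mathcal F)$, that is, the extension closure of $\mathcal F[1]$ and $\mathcal T$.

We also use two facts from \cite[Theorems 2.18 and 2.27]{AI}. A silting subcategory of a Krull--Schmidt triangulated category is contained in no larger one, and its indecomposable objects form a basis of the Grothendieck group.

\medskip\noindent\textbf{Stability conditions} (see \cite{Br1}). Let $\sigma=(Z,\Pp)\in\Stab(A)$. If the Harder--Narasimhan (HN) factors of $E\neq0$ have phases $\phi_j$ and masses $m_j$, we write $\phi^+(E)=\max\phi_j$, $\phi^-(E)=\min\phi_j$ and $m(E)=\sum m_j$. The topology is defined by the generalised metric
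\[d(\sigma,\tau)=\sup_{E\ne0}\bigl\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ |\log(m_\sigma(E)/m_\tau(E))|\bigr\}.\]
For any $\varepsilon>0$, two points of one component are joined by a finite chain with steps of length less than $\varepsilon$. Two points with the same central charge and at distance less than $1$ are equal \cite[Lemma 6.4]{Br1}.

The stability conditions with heart $\Pp((0,1])=\Hh_M$ form a path-connected set, parametrised by the central charges of the simple objects \cite[\S5]{Br2}. It contains the point $\sigma_M$ with $Z=\sqrt{-1}\,\chi(M,-)$, where $\chi$ is the Euler form.

Let $\mathcal S$ be the component of $\sigma_A$, and put $\|E\|=\sum_i\dim H^i(E)=m_{\sigma_A}(E)$. Each $\sigma\in\mathcal S$ is at finite distance from $\sigma_A$. So $m_\sigma(E)/\|E\|$ lies between two positive constants. Also, a family of objects has bounded $\sigma$-phases if and only if its cohomology lies in a fixed finite interval of degrees.

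\section{Galois coverings associated with complexes of the first kind}\label{s2}

\begin{lem}\label{free}
Fix a $G$-grading of $A$. Let $T$ be a basic silting complex with indecomposable summands $T_i$. Suppose that each $T_i$ is a summand of $\Fl M_i$, where $M_i\in\Dt$ is indecomposable and $\Fl M_i\in\add T$. Then $\Fl M_i\simeq T_i$. Moreover, the objects $M_i\sh t$ are pairwise non-isomorphic and generate $K^b(\operatorname{proj}\C)$.
\end{lem}
\begin{proof}
The $M_i\sh t$ are perfect and have no extensions of positive degree between them. Let $N$ be any complex of graded modules with $\Hom(M_i\sh t,N[m])=0$ for all $i,t,m$. Then $\Hom(T,\Fl N[m])=0$ for all $m$, so $N=0$. Thus the $M_i\sh t$ are compact generators of the derived category of $\C$. By \cite[5.3]{Ke} they generate $K^b(\operatorname{proj}\C)$ as a thick subcategory.

Their isomorphism classes therefore form a $G$-stable $\mathbb Z$-basis of $K_0(\operatorname{proj}\C)$, which is a free $\mathbb ZG$-module. If $H$ is the stabiliser of $M_i$, it follows that the trivial $\mathbb ZH$-module is a summand of a free one. This forces $H=1$. By Lemma~\ref{ind}, $\Fl M_i$ is indecomposable.
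\end{proof}

Now let $T=\bigoplus T_i$ be a basic tilting complex, taken to be minimal. Put $B=\End(T)^{op}$, and let $E$ be the dg algebra $\Hom^\bullet_A(T,T)^{op}$. There are quasi-isomorphisms $B\leftarrow\tau_{\leqslant0}E\to E$, and
\[\Psi=B\otimes^{\mathbf L}_{\tau_{\leqslant0}E}\Hom^\bullet_A(T,-)\]
is a derived equivalence taking $T$ to $B$ (see \cite{Ke}). Put $T^*=\Psi(A)$, and identify $\End(T^*)^{op}$ with $A$ by means of $\Psi$. Consider the following assertion, modelled on the one in \cite{LM1}:
\begin{quote}
$\mathsf P(A,T,G)$: $T$ is of the first kind for every $G$-grading of $A$, and every automorphism of $A$ fixing the $e_x$ fixes each $T_i$ up to isomorphism.
\end{quote}

\begin{prop}\label{transfer}
If $\mathsf P(A,T,G)$ and $\mathsf P(B,T^*,G)$ hold, then $\Gal_A(G)$ and $\Gal_B(G)$ are in bijection.
\end{prop}
\begin{proof}
Take a grading of $A$ with $\C$ connected, and choose lifts $M_i$ of the $T_i$. They induce a grading of $B$, whose covering is opposite to the full subcategory on the $M_i\sh t$. This covering is locally bounded by Lemma~\ref{free}. It is connected, since a splitting of it would split $K^b(\operatorname{proj}\C)$, and hence $\C$.

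By Lemma~\ref{ind}, changing the lifts or the isomorphisms $\Fl M_i\simeq T_i$ changes the grading of $B$ by (E1) and (E3). If (E1) is applied to $A$, we move $e_xM_h$ to degree $h_xh$, and the degrees of morphisms do not change. Operation (E2) relabels degrees on both sides. An automorphism $\psi$ as in (E3) carries lifts of $T_i$ to lifts of $\psi T_i\simeq T_i$, so it changes the grading of $B$ by (E3). We obtain a map $\alpha\colon\Gal_A(G)\to\Gal_B(G)$. In the same way, $T^*$ gives a map $\beta$ in the other direction.

Realise the $M_i$ as gradings on the complexes $T_i$. Then all the data defining $\Psi$ are graded. So $\Psi$ lifts to graded complexes and preserves the degrees of morphisms. The image of $Ae_x$ is a lift of the corresponding summand of $T^*$, and these lifts induce the original grading on $A$. Hence $\beta\alpha=\mathrm{id}$. The equivalence built from $T^*$ is quasi-inverse to $\Psi$, because their composite is given by a complex of bimodules quasi-isomorphic to $A$. By symmetry, $\alpha\beta=\mathrm{id}$.
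\end{proof}

\section{Truncations along F\o lner sets}\label{s3}

In this section $A$ is graded by a finitely generated amenable group $G$. Fix a F\o lner sequence $(S_n)$ and put $s_n=|S_n|$. Thus $|JS_n\setminus S_n|=o(s_n)$ for every finite $J\subseteq G$. It follows that all but $o(s_n)$ elements $t\in S_n$ satisfy $Jt\subseteq S_n$. Let $K=K^{-1}$ be a finite set containing every $g$ with $A_g\neq0$.

A sequence $(E_n)$ in $\D$ is always assumed to satisfy $\|E_n\|=O(s_n)$ and to have its cohomology in a fixed finite interval of degrees. It is \emph{negligible} if $\|E_n\|=o(s_n)$. Two sequences are \emph{close} if they are linked by a finite zigzag of sequences of morphisms with negligible cones.

Let $X$ be a bounded complex of finite dimensional modules and let $S\subseteq G$ be finite. We define
\[X_S\hookrightarrow\Fu X\twoheadrightarrow X^S\]
as follows. The subcomplex $X_S$ is generated by the components with degree in $S$. The kernel of the second map is generated by the components with degree outside $S$. Then $X_S$ vanishes outside $KS$, and $X^S$ vanishes outside $S$. Both maps are bijective in every degree $h$ with $Kh\subseteq S$. Put
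\[\Phi_nX=\Fl X_{S_n},\qquad \Phi'_nX=\Fl X^{S_n}.\]

\begin{lem}\label{trunc}
Let $U,X$ be bounded complexes of finite dimensional modules and let $M\in\Dt$.
\begin{enumerate}
\item For $S$ large enough, $\Hom(M,-)$ and $\Hom(-,M)$ turn both maps $X_S\to\Fu X\to X^S$ into isomorphisms.
\item The maps $\Phi_nX\to\Phi'_nX$ have negligible cones, and $[\Phi_nX]=s_n[X]+o(s_n)$ in $K_0(\D)$.
\item Up to closeness, $(\Phi_nX)$ depends only on the isomorphism class of $X$ in $\D$. A triangle $X'\to X\to X''\to$ gives triangles whose terms are close to $\Phi_nX'$, $\Phi_nX$, $\Phi_nX''$.
\item If $Y=\Fl M$, then $(\Phi_nY)$ is close to $(Y^{\oplus s_n})$.
\item $\dim\Hom(\Phi_nU,X)=\dim\Hom(U,\Phi'_nX)+o(s_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
For 1, apply Lemma~\ref{local} to the cokernel of the first map and the kernel of the second.

In each degree $h$, the complexes $X_{S_n}$ and $X^{S_n}$ have dimension at most $\dim X$. Apart from $o(s_n)$ values of $h$, they equal $X$ if $h\in S_n$ and $0$ otherwise. This gives 2. It also shows that truncation preserves quasi-isomorphisms and short exact sequences outside $o(s_n)$ degrees, which gives 3. For 4, note that $\bigoplus_{t\in S_n}M\sh t\to\Fu Y\to Y^{S_n}$ is bijective outside $o(s_n)$ degrees.

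The two spaces in 5 are $\Hom(U_{S_n},\Fu X)$ and $\Hom(\Fu U,X^{S_n})$. Both map to $\Hom(U_{S_n},X^{S_n})$. To bound the kernels and cokernels, apply Lemma~\ref{local} to the pairs
\[\bigl(U_{S_n},\ \ker(\Fu X\to X^{S_n})[j]\bigr)\quad\text{and}\quad\bigl(\Fu U/U_{S_n},\ X^{S_n}[j]\bigr),\qquad j=0,1.\]
In each case the sum has $o(s_n)$ nonzero terms, and these are bounded.
\end{proof}

The next lemma allows us to deduce an exact vanishing from an asymptotic one.

\begin{lem}\label{count}
Suppose that $\dim\Hom(\Phi_nU,X)=o(s_n)$. Then every composite
\[\Fu U\xrightarrow{u}M\xrightarrow{v}\Fu X\xrightarrow{p}N\qquad\text{with }M,N\in\Dt\]
is zero.
\end{lem}
\begin{proof}
Assume that $pvu\neq0$. By Lemma~\ref{trunc}(1), its restriction to $U_J$ is nonzero for some finite $J$. Shifting by $t$ gives morphisms
\[\Fu U\xrightarrow{u_t}M\sh t\xrightarrow{v_t}\Fu X\xrightarrow{p_t}N\sh t\]
whose composite is nonzero on $U_{Jt}$. There is a finite set $D$ such that $\Hom(M\sh{t'},N\sh t)=0$ unless $t'\in Dt$.

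At least $s_n-o(s_n)$ elements $t$ satisfy $Jt\subseteq S_n$. Among them, choose a maximal set $R$ such that $t'\notin Dt$ for distinct $t,t'\in R$. Then $|R|\geqslant(s_n-o(s_n))/(2|D|+1)$. Composing with the $p_t$ shows that the restrictions of the $v_tu_t$ to $U_{S_n}$, for $t\in R$, are linearly independent. They lie in $\Hom(U_{S_n},\Fu X)\simeq\Hom(\Phi_nU,X)$, which contradicts the hypothesis.
\end{proof}

Let $\sigma=(Z,\Pp)\in\mathcal S$ and $a\in\mathbb R$. The function $r_a=\operatorname{Im}(e^{-\sqrt{-1}\pi a}Z)$ is additive and non-negative on the heart $\Pp((a,a+1])$. Let $h^i_a(E)$ be its value on the $i$-th cohomology object of $E$ for that heart. In terms of HN factors,
\begin{equation}\label{hi}
h^i_a(E)=\sum_{\phi_j\in(a-i,\,a-i+1]}m_j\,|\sin\pi(\phi_j-a)|,\qquad r_a(E)=\sum_i(-1)^ih^i_a(E).
\end{equation}
By the long exact cohomology sequence, $h^i_a$ is subadditive on triangles. Since $h^i_a\leqslant m_\sigma$, close sequences have the same $h^i_a$ up to $o(s_n)$.

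Let $I$ be a closed interval, possibly unbounded or a point. We say that $(E_n)$ is \emph{$\sigma$-concentrated in $I$} if, for every $\delta>0$, the HN factors of $E_n$ with phase at distance at least $\delta$ from $I$ have total mass $o(s_n)$.

\begin{lem}\label{conc}
Being $\sigma$-concentrated in $I$ is preserved by closeness and by extensions. If $d(\sigma,\tau)<\varepsilon$ with $\tau\in\mathcal S$, then a sequence $\sigma$-concentrated in $[b,c]$ is $\tau$-concentrated in $[b-\varepsilon,c+\varepsilon]$.
\end{lem}
\begin{proof}
The phases of the $E_n$ stay in a compact set. Every point outside $I$ is interior to an interval $[a,a+1]$ disjoint from $I$. By \eqref{hi} and compactness, $(E_n)$ is concentrated in $I$ if and only if $h^0_a(E_n)=o(s_n)$ for every such $a$. This proves the first assertion.

For the second, let $\delta>0$. The sequence $(E_n)$ is close to its $\sigma$-truncation to the phases in $[b-\delta,c+\delta]$, because mass is comparable to $\|\cdot\|$. That truncation has $\tau$-phases in $[b-\delta-\varepsilon,c+\delta+\varepsilon]$.
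\end{proof}

\section{Tilting complexes of the first kind}\label{s4}

\subsection{Amenable and LEA groups}

Keep the notation of Section~\ref{s3}. Call $\sigma\in\mathcal S$ \emph{compatible} with the grading if $(\Phi_nX)$ is $\sigma$-concentrated in $\{\phi\}$ for every $\sigma$-semistable $X$ of phase $\phi$. The point $\sigma_A$ is compatible, since $\Phi_n$ takes modules to modules.

\begin{prop}\label{propagate}
Every point of $\mathcal S$ is compatible.
\end{prop}
\begin{proof}
It suffices to show that if $\sigma$ is compatible and $d(\sigma,\tau)<1/4$, then $\tau=(Z,\Pp)\in\mathcal S$ is compatible. Let $X\ne0$. Applying Lemmas~\ref{trunc}(3) and~\ref{conc} to its HN filtration for $\sigma$, we see that $(\Phi_nX)$ is $\sigma$-concentrated in $[\phi^-_\sigma(X),\phi^+_\sigma(X)]$. From now on all notions refer to $\tau$. By Lemma~\ref{conc},
\begin{equation}\label{rough}
(\Phi_nX)\text{ is concentrated in }[\phi^-(X)-\tfrac12,\ \phi^+(X)+\tfrac12].
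\end{equation}

\emph{Step 1. Let $Y=\Fl M$ with $M\in\Dt$. Let $U\to Y\to Q\to$ be the triangle with $U\in\Pp(>a)$ and $Q\in\Pp(\leqslant a)$. Then $(\Phi_nU)$ is concentrated in $[a,\infty)$.}

Write $h^i=h^i_a$. By \eqref{rough}, we have $h^i(\Phi_nU)=o(s_n)$ for $i\geqslant2$, and $h^i(\Phi_nQ)=o(s_n)$ for $i\leqslant-1$. By Lemma~\ref{trunc}(4), for $i\leqslant0$ we have
\[h^i(\Phi_nY)=s_nh^i(Y)+o(s_n)=s_nh^i(U)+o(s_n).\]
The long exact sequences of the triangles in Lemma~\ref{trunc}(3) now give
\[h^i(\Phi_nU)=s_nh^i(U)+o(s_n)\quad(i<0),\qquad h^0(\Phi_nU)\leqslant s_nh^0(U)+o(s_n).\]
Taking alternating sums, we get
\[r_a(\Phi_nU)\leqslant s_nr_a(U)-h^1(\Phi_nU)+o(s_n).\]
But $r_a(\Phi_nU)=s_nr_a(U)+o(s_n)$ by Lemma~\ref{trunc}(2). Hence $h^1(\Phi_nU)=o(s_n)$. By \eqref{hi}, the mass of $\Phi_nU$ in phases $[a-\frac34,a-\delta]$ is $o(s_n)$ for every $\delta>0$. Lower phases are excluded by \eqref{rough}.

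\emph{Step 2. If $X$ is semistable of phase $\phi$, then $(\Phi_nX)$ is concentrated in $(-\infty,\phi]$.}

Let $a>\phi$ and fix an index $l$. Apply Step 1 to $Y=\Phi_lX=\Fl X_{S_l}$, and let $w\colon U\to Y$ be the truncation morphism. Choose $b$ with $\phi<b<a$. Every morphism $\Phi_nU\to X$ factors through the truncation of $\Phi_nU$ to phases at most $b$. By Step 1, these truncations form a negligible sequence. For $E$ with cohomology in a fixed interval of degrees, $\dim\Hom(E,X)=O(\|E\|)$. Therefore
\[\dim\Hom(\Phi_nU,X)=o(s_n)\qquad\text{as }n\to\infty\text{, with $l$ fixed.}\]
Let $u\colon\Fu U\to X_{S_l}$ correspond to $w$ under adjunction. By Lemma~\ref{count}, the composite
\[\Fu U\xrightarrow{u}X_{S_l}\to\Fu X\to X^{S_l}\]
vanishes. By naturality, so does $U\to\Phi_lX\to\Phi'_lX$. Thus $w$ factors through $N_l=\operatorname{cone}(\Phi_lX\to\Phi'_lX)[-1]$. Truncating to phases greater than $a$ shows that $U$ is a summand of a truncation of $N_l$. Hence $m(U)\leqslant m(N_l)$.

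Now let $l\to\infty$. By Lemma~\ref{trunc}(2), the mass of $\Phi_lX$ in phases greater than $a$ is $o(s_l)$, as required.

\emph{Step 3.} For $X$ as in Step 2, the sequence $(\Phi_nX)$ is concentrated in $[\phi-\frac12,\phi]$. Its HN factors satisfy
\[\sum_jm_j\sin\pi(\phi_j-\phi)=r_\phi(\Phi_nX)=s_nr_\phi(X)+o(s_n)=o(s_n).\]
For every $\delta>0$, the positive terms add up to at most $\pi\delta\,m(\Phi_nX)+o(s_n)$. So they add up to $o(s_n)$, and hence so do the negative terms. Thus $(\Phi_nX)$ is concentrated in $\{\phi\}$.
\end{proof}

\begin{prop}\label{lea}
Let $T$ be a basic tilting complex with $\sigma_T\in\mathcal S$. Then $T$ is of the first kind for every grading of $A$ by an LEA group $G$.
\end{prop}
\begin{proof}
Assume first that $G$ is finitely generated and amenable. Identify $\Hh_T$ with $\mathrm{mod}\,B$ and $\D$ with its bounded derived category. The $T_i$ become the indecomposable projectives. Let $L_i$ be their simple tops.

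Since $\sigma_T$ is compatible, $\dim\Hom(T_i,\Phi'_nL_j[m])=o(s_n)$ for $m\ne0$. Also $\chi(T_i,\Phi'_nL_j)=\delta_{ij}s_n+o(s_n)$. By Lemma~\ref{trunc}(5),
\begin{equation}\label{betti}
\dim\Hom(\Phi_nT_i,L_j[m])=\delta_{ij}\,\delta_{m0}\,s_n+o(s_n).
\end{equation}
The left side is the multiplicity of $T_j$ in degree $-m$ of the minimal projective resolution $(P^\bullet,\partial)$ of $\Phi_nT_i$ over $B$. So $P^0$ has a summand $T_i\otimes W$ with $\dim W=s_n+o(s_n)$, while $P^{-1}$ and $P^1$ have dimension $o(s_n)$.

The vectors $w\in W$ with $\partial^0(T_i\otimes w)=0$ form a subspace of codimension $o(s_n)$. So do the linear forms $\xi$ on $W$ with $(1\otimes\xi)\partial^{-1}=0$. For large $n$ we can therefore choose such $w$ and $\xi$ with $\xi(w)=1$. This makes $T_i$ a summand of $\Phi_nT_i$. Hence $T_i$ is a summand of $\Fl M_i$ for some indecomposable $M_i\in\Dt$.

By Lemma~\ref{ind}(2) there is a retraction $u\colon\Fu T_i\to M_i$. Let $m\neq0$ and $v\colon M_i\to\Fu L_j[m]$. By \eqref{betti} and Lemma~\ref{count}, $pvu=0$ for every morphism $p$ from $\Fu L_j[m]$ to an object of $\Dt$. So $pv=0$ for all such $p$, and $v=0$ by Lemma~\ref{trunc}(1). Thus $\Hom(\Fl M_i,L_j[m])=0$ for all $j$ and all $m\ne0$. This means that $\Fl M_i\in\add T$, and Lemma~\ref{free} gives $\Fl M_i\simeq T_i$.

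Now let $G$ be LEA, and take $K$ as in Section~\ref{s3}. Let $d\geqslant2$ be at least the dimension of the minimal complex $M$ representing $T_i$. Choose $\iota\colon K^d\to\Gamma$ as in the definition of LEA, with $\Gamma$ amenable and generated by the image. Giving $A_g$ the degree $\iota(g)$ defines a $\Gamma$-grading of $A$. By the first part, $M$ has a $\Gamma$-grading.

Form the graph whose vertices are the $\gamma$ with $M_\gamma\ne0$, with an edge labelled $g$ from $\gamma$ to $\iota(g)\gamma$ whenever $A_gM_\gamma\ne0$. It has at most $d$ vertices. In each component choose a root $\gamma_0$ and a spanning tree. Multiplying labels and their inverses along the tree gives $h(\gamma)\in K^{d-1}$ with $\gamma=\iota(h(\gamma))\gamma_0$. For an edge from $\gamma$ to $\gamma'$ labelled $g$, we have $\iota(gh(\gamma))=\iota(h(\gamma'))$, hence $gh(\gamma)=h(\gamma')$. Placing $M_\gamma$ in degree $h(\gamma)$ therefore defines a $G$-grading of $M$.
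\end{proof}

\subsection{Arbitrary groups}

Here $A$ is graded by any group $G$. The next lemma takes the place of averaging.

\begin{lem}\label{kron}
Let $X,Y\in\mathrm{mod}\,A$ and let $\theta\colon K_0(\D)\to\mathbb R$ be additive. Suppose that $\theta$ is positive on the nonzero quotients of $X$ and negative on the nonzero submodules of $Y$. Then $\Hom(\Fu X,\Fu Y)=0$.
\end{lem}
\begin{proof}
A morphism is a family $(f_h)_{h\in G}$ of linear maps $X\to Y$ with $f_{gh}\,a=a\,f_h$ for $a\in A_g$. Assume that it is nonzero. For each $x$, regard $R_x=(e_xX,e_xY,(f_h))$ as a representation of the quiver with two vertices and parallel arrows indexed by $G$.

For $t>0$, give a representation $(V,W)$ the weight $\dim V-t\dim W$. The representations whose nonzero quotients all have positive weight form a torsion class. Let $(X^t_x,Y^t_x)$ be the torsion part of $R_x$. Its weight is the maximum $\mu_x(t)$ of the weights of the subrepresentations of $R_x$. The torsion class is invariant under permutations of the arrows. An element of $e_yA_ge_x$ is a morphism $R_x\to R_y$ up to the permutation $h\mapsto gh$. Hence $Y^t=\bigoplus_xY^t_x$ is a submodule of $Y$.

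The function $\mu_x$ is continuous and piecewise linear, with derivative $-\dim Y^t_x$ outside a finite set. It starts at $\dim e_xX$ and is eventually equal to $\dim e_xX'$, where $X'$ is the submodule $\bigcap_h\ker f_h$. Therefore
\[[X/X']=\int_0^\infty[Y^t]\,dt\qquad\text{in }K_0(\D)\otimes\mathbb R.\]
Now $\theta$ is positive on the left side and non-positive on the right side, a contradiction.
\end{proof}

\begin{lem}\label{two}
Let $M,N$ be basic silting complexes, with $N$ two-term over $M$. If $M$ is of the first kind, then so is $N$.
\end{lem}
\begin{proof}
Assume first that $M=A$. Put $X=H^0(N)$ and $Y=H^{-1}(\nu N)$, where $\nu$ is the Nakayama functor. For every module $E$, the dual of $\Hom(N,E[1])$ is $\Hom(E,Y)$. In particular $\Hom(N,Y)=\Hom(X,Y)=0$. So $\Hom(N,-[1])$ vanishes on quotients of $X$, and $\Hom(N,-)$ vanishes on submodules of $Y$. Since $N$ is a generator, Lemma~\ref{kron} applies with $\theta=\chi(N,-)$. It gives $\Hom(X\otimes kG,Y)=0$. Every $kG$-module $V$ is a quotient of a free one, so $\Hom(X\otimes V,Y)=0$. Hence
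\begin{equation}\label{vanish}
\Hom(N,N\otimes V[1])=\Hom(N,X\otimes V[1])=0.
\end{equation}

Taking for $V$ the augmentation ideal shows that $N\otimes kG\to N$ has a section in the derived category. This section factors through the push-down of a finite dimensional subcomplex of $\Fu N$. So each indecomposable summand $N_i$ is a summand of $\Fl M_i$, with $M_i$ indecomposable. By Lemma~\ref{ind}(2), $\Fl M_i$ is a summand of the two-term complex of projectives $N\otimes kG$. In particular it is perfect.

The right adjoint of $\Fu$ takes the product of the homogeneous components. Thus $\Hom(N\otimes kG,N[1])\simeq\Hom(N,N\otimes k^G[1])$, which is zero by \eqref{vanish}. Together with \eqref{vanish} for $V=kG$, this shows that $N\oplus\Fl M_i$ is silting. So $\Fl M_i\in\add N$, and Lemma~\ref{free} applies.

In general, lifts of the summands of $M$ define a grading of $\Lambda=\End(M)^{op}$ in our sense, by Lemma~\ref{free}. Write $N_i$ as the cone of a radical morphism $f_i$ in $\add M$. The complexes $\Hom(M,f_i)$ are the indecomposable summands of a basic two-term silting complex over $\Lambda$ (see \cite[Appendix]{BY}). By the first part they admit gradings. So $f_i$ is isomorphic to the push-down of a morphism in $\Dt$, whose cone lifts $N_i$.
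\end{proof}

\begin{prop}\label{gap}
Let $T$ be a basic tilting complex. If $\sigma_A$ and $\sigma_T$ are joined by a path no point of which has dense phases, then $T$ is of the first kind.
\end{prop}
\begin{proof}
Let $\sigma=(Z,\Pp)$ lie on the path. Call $a\in\mathbb R$ a \emph{gap} if no semistable object has its phase in $[a-\eta,a+\eta]$, for some $\eta>0$. On the nonzero objects of $\Pp((a,a+1])$ we then have $r_a\geqslant\sin(\pi\eta)\,m_\sigma$, and this is bounded below by a positive constant. So this heart has finite length, and it equals $\Hh_M$ for a unique basic silting complex $M=M(\sigma,a)$.

If $a\leqslant b\leqslant a+1$ are gaps, then $M(\sigma,b)$ is two-term over $M(\sigma,a)$, and $M(\sigma,a+1)=M(\sigma,a)[1]$ is two-term over $M(\sigma,b)$. By Lemma~\ref{two}, the property that $M(\sigma,a)$ is of the first kind does not depend on $a$. At every point within distance $\eta/2$ of $\sigma$, the number $a$ is still a gap and defines the same heart. So the property is locally constant along the path. Finally, $M(\sigma_A,0)=A$ and $M(\sigma_T,0)=T$.
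\end{proof}

\section{Comparison of the Galois coverings along a component}\label{s5}

\begin{lem}\label{aut}
Let $T$ be a basic tilting complex with $\sigma_T\in\mathcal S$. Every automorphism $\psi$ of $A$ fixing the $e_x$ fixes each $T_i$ up to isomorphism.
\end{lem}
\begin{proof}
The automorphism $\psi$ acts trivially on $K_0(\D)$, acts isometrically on $\Stab(A)$, and fixes $\sigma_A$. Suppose that it fixes $\sigma$ and that $d(\sigma,\tau)<1/2$. Then $\tau$ and $\psi\tau$ have the same central charge and are at distance less than $1$, so they are equal. Hence $\psi$ fixes $\sigma_T$, and therefore preserves $\Hh_T$. It fixes the classes of the simple objects of $\Hh_T$. So it fixes these objects, and their projective covers $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The derived equivalence defined by $T'$ identifies the stability manifolds and preserves the hypotheses. So we may assume that $T'=A$. Proposition~\ref{lea} in case (a), or Proposition~\ref{gap} in case (b), together with Lemma~\ref{aut}, gives $\mathsf P(A,T,G)$. The equivalence $\Psi$ takes $\sigma_T$ to $\sigma_B$ and $\sigma_A$ to $\sigma_{T^*}$. So $\mathsf P(B,T^*,G)$ holds for the same reasons, and Proposition~\ref{transfer} applies.
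\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Rickard's theorem, every basic algebra derived equivalent to $A$ is of the form $\End(T)^{op}$. This gives 1. In 2, let $\pi,\pi'$ be the fundamental groups and $\bar\pi,\bar\pi'$ their largest residually finite quotients. Theorem~\ref{main} with $G=\bar\pi$ shows that $\pi'$ maps onto $\bar\pi$. Hence $\bar\pi'$ maps onto $\bar\pi$, and symmetrically. Finitely generated residually finite groups are Hopfian, so both maps are isomorphisms.
\end{proof}

We finish this section by comparing $\Stab(A)$ with $\KA$.

\begin{lem}\label{path}
Let $M,N$ be basic silting complexes, with $N$ two-term over $M$. Then $\sigma_M$ and $\sigma_N$ are joined by a path no point of which has dense phases.
\end{lem}
\begin{proof}
Let $\Hh_N$ be the tilt of $\Hh_M$ at $(\mathcal T,\mathcal F)$. The function $\chi(N,-)$ is positive on the nonzero objects of $\mathcal T$ and negative on those of $\mathcal F$. Take the stability condition with heart $\Hh_M$ and $Z=-\chi(N,-)+\sqrt{-1}\,\chi(M,-)$. Since $\mathcal T$ is closed under quotients and $\mathcal F$ under subobjects, we have $\mathcal T\subseteq\Pp((\frac12,1))$ and $\mathcal F\subseteq\Pp((0,\frac12))$. Hence $\Hh_N=\Pp((\frac12,\frac32])$.

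Go from $\sigma_M$ to this point keeping the heart $\Hh_M$, translate all phases continuously by $-\frac12$, and go on to $\sigma_N$ keeping the heart $\Hh_N$. At every stage the phases lie, modulo $\mathbb Z$, in a closed interval of length less than $1$, spanned by the phases of the simple objects.
\end{proof}

An arrow $X\oplus\overline T\to Y\oplus\overline T$ of $\KA$ comes with an exact sequence $0\to X\to E\to Y\to0$, where $E\in\add\overline T$. So its target is two-term over its source. Thus Theorem~\ref{main}(b) gives the first part of \cite[Theorem 1]{LM1}. The second part is the case $T'=A$ or $T'=DA$. Lemma~\ref{path} also joins $\sigma_A$ to $\sigma_T$ whenever $T$ is a tilting module of projective dimension at most one, which accounts for the Kronecker example.

\section{On the fundamental group of a tilted incidence algebra}\label{s6}

Modules over the incidence algebra of a poset $X$ are functors from $X$ to vector spaces. If $U\subseteq X$ is upward or downward closed, $k_U$ denotes the constant module on $U$ extended by zero. The projective $P_x$ and the injective $I_x$ correspond to $U=X_{\geqslant x}$ and $U=X_{\leqslant x}$. For $U$ upward closed, extension by zero from $U$ is exact and left adjoint to restriction. Hence (see \cite{La})
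\begin{equation}\label{ext}
\Ext^i(k_U,k_X)=H^i(|U|;k),\qquad\Ext^i(k_U,S_t)=\widetilde H^{i-1}(|U_{<t}|;k)\quad(t\in U).
\end{equation}
Here $S_t$ is the simple module at $t$, and the second formula follows from $0\to S_t\to I_t\to k_{X_{<t}}\to0$. For $t\notin U$ we have $\Ext^*(k_U,S_t)=0$.

\begin{lem}\label{sphere}
Let $\Pi$ be a finitely generated group with $\Hom(\Pi,k)=0$. There is a closed connected $3$-manifold $M$ with the $k$-homology of $S^3$ such that $\pi_1(M)$ maps onto $\Pi$. It has a regular cell decomposition in which every $3$-cell contains every vertex.
\end{lem}
\begin{proof}
The construction of $M$ is classical. Choose $r$ generators of $\Pi$, and $r$ relations among them whose matrix of exponent sums is invertible over $k$. Let $W$ be an orientable $4$-dimensional handlebody with one $0$-handle, $r$ $1$-handles, and $r$ $2$-handles attached along these relations. Then $W$ is $k$-acyclic, so $M=\partial W$ has the $k$-homology of $S^3$ by duality. The dual handles have index at least $2$, so $\pi_1(M)\to\pi_1(W)\to\Pi$ is onto.

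By Pezzana's theorem \cite{Pe} (see also \cite{FG}), every closed connected PL $d$-manifold has a regular cell decomposition into simplices with exactly $d+1$ vertices. For $d=3$, this decomposition has the required property.
\end{proof}

Let $\Sigma$ be the poset of cells of such a decomposition, so that $|\Sigma|\simeq M$. If $W\subseteq\Sigma$ has a largest or a smallest element, then $|W|$ is contractible. Moreover $|\Sigma\setminus W|$ is a deformation retract of $M\setminus|W|$, which is $k$-acyclic by duality. For $s\in\Sigma$ put
\[U_s=\{t\in\Sigma\mid t\not\leqslant s\},\qquad L_s=k_{U_s}=\ker(k_\Sigma\to I_s).\]

\begin{lem}\label{L}
The modules $L_s$ have projective dimension at most $2$, generate $D^b(\mathrm{mod}\,k\Sigma)$, and satisfy $\Ext^i(L_t,L_s)=0$ for $i>0$. The space $\Hom(L_t,L_s)$ is spanned by the inclusion if $s\leqslant t$, and is zero otherwise.
\end{lem}
\begin{proof}
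Since $U_t$ is $k$-acyclic, $\Ext^*(L_t,k_\Sigma)$ is spanned by the inclusion. The space $\Ext^*(L_t,I_s)$ is zero if $s\leqslant t$. Otherwise it is one dimensional and spanned by the composite $L_t\to k_\Sigma\to I_s$. The long exact sequence gives $\Ext^*(L_t,L_s)$.

The inclusions, multiplied by the incidence numbers of the cells, define a complex
\[0\to\bigoplus_{\dim s=3}L_s\to\cdots\to\bigoplus_{\dim s=0}L_s\to k_\Sigma\to0.\]
Its value at $t$ is the augmented cellular chain complex of $\Sigma\setminus\Sigma_{\geqslant t}$, so it is exact. Thus the $L_s$ generate $k_\Sigma$, hence all the $I_s$, hence the derived category.

Finally, $|(U_s)_{<t}|$ has dimension at most $1$ if $\dim t\leqslant2$. If $\dim t=3$, it is a proper subcomplex of the $2$-sphere $|\Sigma_{<t}|$, because it misses the vertices of $s$. By \eqref{ext}, $\Ext^3(L_s,S_t)=0$ for all $t$.
\end{proof}

Let $Y$ be a finite connected poset containing $\Sigma$ as a downward closed subposet, and let $\Sigma'=\{t'\mid t\in\Sigma\}$ be a second copy of $\Sigma$. We extend the orders of $Y$ and $\Sigma'$ to their disjoint union in two ways. The only new relations are, for $s,t\in\Sigma$:
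\[\text{in }Y^{0}:\quad s<t'\iff s\leqslant t;\qquad\qquad\text{in }Y^{1}:\quad s<t'\iff t\not\leqslant s.\]
Both are partial orders. The passage from $Y^0$ to $Y^1$ is modelled on Quillen's plus construction.

\begin{prop}\label{plus}
There is a tilting $kY^1$-module $T$ of projective dimension at most $2$ with $\End(T)^{op}\simeq kY^0$. Moreover $\pi_1(Y^0)=\pi_1(Y)$, and $\pi_1(Y^1)$ is the quotient of $\pi_1(Y)$ by the normal closure of the image of $\pi_1(\Sigma)$.
\end{prop}
\begin{proof}
Regard $L_t$ as a module supported on the upward closed subset $\Sigma'$ of $Y^1$, and put
\[T=\bigoplus_{y\in Y}P_y\ \oplus\ \bigoplus_{t\in\Sigma}L_t.\]
The restriction of $P_y$ to $\Sigma'$ is $L_y$ if $y\in\Sigma$, and zero otherwise. By Lemma~\ref{L}, $T$ is selforthogonal, has projective dimension at most $2$, and generates the derived category. So it is a tilting module. All its indecomposable summands are submodules of $k_{Y^1}$, and the nonzero morphism spaces between them are spanned by inclusions. In particular $\Hom(L_t,P_y)\ne0$ exactly when $y\in\Sigma$ and $y\leqslant t$. Hence $\End(T)^{op}\simeq kY^0$.

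The map $t'\mapsto t$ defines an order preserving retraction $Y^0\to Y$ which lies below the identity. It is therefore a homotopy equivalence.

Let $\Delta=\Sigma\cup\Sigma'\subseteq Y^1$. Then $|Y^1|$ is the union of $|Y|$ and $|\Delta|$ along $|\Sigma|$. By van Kampen's theorem, it remains to show that $\Delta$ is simply connected. Build $\Delta$ from $\Sigma'$ by adding the cells $s\in\Sigma$ in order of decreasing dimension. Each step attaches a cone over $\Sigma_{>s}\cup U'_s$. This poset is connected, because $U'_s$ is connected and each $r>s$ lies below the nonempty set $U'_r\subseteq U'_s$. Hence $\pi_1(\Sigma')\to\pi_1(\Delta)$ is onto.

If $s$ is a vertex, then $|U'_s|$ is a deformation retract of $M$ minus a point, so $\pi_1(U'_s)=\pi_1(\Sigma')$. But $U'_s$ is coned off by $s$ in $\Delta$. Hence $\pi_1(\Delta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{posets}]
Choose $M_j$ and $\Sigma_j$ for $\Pi_j$ as above. Join each $M_j$ to a new base vertex by an edge, and attach at that vertex a subdivided circle for each generator of $\pi$. The fundamental group of this complex maps onto $\pi$, with $\pi_1(M_j)$ going onto $\Pi_j$. Since $\pi$ is finitely presented, the kernel is normally generated by finitely many edge loops. Attach a disc along each of them, subdivided into a collar of squares and a central polygon.

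The result is a regular cell complex with fundamental group $\pi$. Its poset of cells contains the $\Sigma_j$ as disjoint downward closed subposets. Let $X_j$ be obtained from it by adding all of $\Sigma'_1,\dots,\Sigma'_m$, using the second rule for the first $j$ and the first rule for the others. Proposition~\ref{plus} gives $\pi_1(X_j)$. Applied to $Y=X_j\setminus\Sigma'_j$, it also gives the tilting module.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
For 1, take $\pi=G$, $m=1$, and $\Pi_1$ of prime order different from $\operatorname{char}k$. Then $\pi_1(X_0)=G$, while $\pi_1(X_1)$ has smaller order.

For 2, let $q\neq\operatorname{char}k$ be a prime. Take $\pi=(\mathbb Z/q)^m$, with the $\Pi_j$ its factors. The $m+1$ algebras $kX_j$ are endomorphism algebras of tilting complexes $T^{(j)}$ over $A=kX_0$. The sets $\Gal_{kX_j}(\mathbb Z/q)$ have the distinct cardinalities $(q^{m-j}-1)/(q-1)$. A $k$-linear autoequivalence preserves endomorphism algebras. By Theorem~\ref{main}, it cannot take $\sigma_{T^{(j)}}$ into the component of $\sigma_{T^{(l)}}$ for $l\ne j$.
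\end{proof}

\section*{Final remark}
One would like Theorem~\ref{main}(a) to hold for every group. We have neither proved nor disproved this. By (b), a counterexample would need a group which is not LEA, and two tilting complexes in one component such that every path between them passes through dense phases. Sofic approximations do not directly replace F\o lner sets in our proof. Step 2 of Proposition~\ref{propagate} needs each single truncation $\Phi_lX$ to be a push-down from the covering, and a sofic approximation does not provide this.

\begin{thebibliography}{99}
\bibitem{AI} T.~Aihara and O.~Iyama. Silting mutation in triangulated categories. \emph{J. London Math. Soc.}, 85:633--668, 2012.
\bibitem{As} H.~Asashiba. A covering technique for derived equivalence. \emph{J. Algebra}, 191:382--415, 1997.
\bibitem{BG} K.~Bongartz and P.~Gabriel. Covering spaces in representation theory. \emph{Invent. Math.}, 65:331--378, 1982.
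\bibitem{Br1} T.~Bridgeland. Stability conditions on triangulated categories. \emph{Ann. of Math.}, 166:317--345, 2007.
\bibitem{Br2} T.~Bridgeland. Spaces of stability conditions. \emph{Proc. Sympos. Pure Math.}, 80(1):1--21, 2009.
\bibitem{BR} B.~Briggs and L.~Rubio y Degrassi. Maximal tori in $HH^1$ and the fundamental group. arXiv:2109.03704.
\bibitem{BY} T.~Br\"ustle and D.~Yang. Ordered exchange graphs. In \emph{Advances in Representation Theory of Algebras}, pages 135--193. EMS, 2013.
\bibitem{CM} C.~Cibils and E.~N. Marcos. Skew category, Galois covering and smash product of a $k$-category. \emph{Proc. Amer. Math. Soc.}, 134:39--50, 2006.
\bibitem{DHL} H.~Dell, E.~Heng and A.~M. Licata. Fusion-equivariant stability conditions and Morita duality. arXiv:2311.06857.
\bibitem{DM} J.~Dodziuk and V.~Mathai. Approximating $L^2$ invariants of amenable covering spaces: a combinatorial approach. \emph{J. Funct. Anal.}, 154:359--378, 1998.
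\bibitem{Du} A.~Dugas. Some algebras that are not silting connected. arXiv:1906.08348.
\bibitem{FG} M.~Ferri and C.~Gagliardi. Crystallisation moves. \emph{Pacific J. Math.}, 100:85--103, 1982.
\bibitem{Ke} B.~Keller. Deriving DG categories. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 27:63--102, 1994.
\bibitem{KY} S.~Koenig and D.~Yang. Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras. \emph{Doc. Math.}, 19:403--438, 2014.
\bibitem{La} S.~Ladkani. On derived equivalences of categories of sheaves over finite posets. arXiv:math/0610685.
\bibitem{LM1} P.~Le Meur. On Galois coverings and tilting modules. arXiv:math/0609647.
\bibitem{LM2} P.~Le Meur. Topological invariants of piecewise hereditary algebras. arXiv:math/0702457.
\bibitem{MMS} E.~Macr\`i, S.~Mehrotra and P.~Stellari. Inducing stability conditions. \emph{J. Algebraic Geom.}, 18:605--649, 2009.
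\bibitem{No} A.~Nordskova. Disconnected Stab$(X)$ and infinitely many braid group orbits. arXiv:2607.25391.
\bibitem{OY} G.~Ouchi and T.~Yoshida. Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions. arXiv:2610.41344.
\bibitem{PPW} C.~Paquette, D.~Prasad and D.~Wehlau. Galois coverings, $\tau$-rigidity and mutations. arXiv:2410.21592.
\bibitem{Pe} M.~Pezzana. Sulla struttura topologica delle variet\`a compatte. \emph{Atti Sem. Mat. Fis. Univ. Modena}, 23:269--277, 1974.
\end{thebibliography}
\end{document}
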